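\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Chern--Simons systems with an arbitrary coupling matrix]{Topological multi-vortex solutions for Chern--Simons systems with an arbitrary coupling matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the self-dual Chern--Simons system
\[
\Delta u_i=\frac1{\eps^2}\sum_{j,k=1}^nK_{ij}K_{jk}e^{u_j}(e^{u_k}-1)+4\pi\sum_{j=1}^{N_i}\delta_{p_{j,i}},\qquad 1\le i\le n,
\]
where $K$ is any real symmetrizable matrix, possibly indefinite or singular. We prove that a topological solution on $\R^2$ exists if and only if $(N_1,\dots,N_n)$ lies in the range of $K$. The same condition decides solvability on a closed surface for small $\eps$. For invertible $K$, topological solutions thus exist for every vortex configuration, and on closed surfaces we also obtain solutions near the other vacua. Finally, we show that the small-$\eps$ uniqueness theorem for the skew-symmetric system does not extend to all $K$: for an open set of $2\times2$ matrices, $N_1$ simple vortices carry at least $2^{N_1}$ topological solutions, even when $N_1=1$.
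\end{abstract}

\maketitle

\section{Introduction}

The self-dual Chern--Simons--Higgs model of Hong, Kim and Pac \cite{HKP} and Jackiw and Weinberg \cite{JW} describes planar vortices that carry both electric charge and magnetic flux. Kim et al.\ \cite{KLKLM} extended it to several Abelian gauge fields with self and mutual Chern--Simons interactions. Let $A^{(i)}_\mu$, $1\le i\le n$, be gauge fields with curvatures $F^{(i)}_{\mu\nu}$, let $\phi_i$ be Higgs fields, and put $D_\mu\phi_i=\partial_\mu\phi_i-\mathrm{i}A^{(i)}_\mu\phi_i$. The Lagrangian is
\[
\mathcal L=-\frac\eps2\epsilon^{\mu\nu\alpha}\sum_{i,j}\kappa_{ij}A^{(i)}_\mu F^{(j)}_{\nu\alpha}+\sum_iD_\mu\phi_i\overline{D^\mu\phi_i}-\frac1{4\eps^2}\sum_i|\phi_i|^2\Big(\sum_j\kappa^{ij}(|\phi_j|^2-\xi_j)\Big)^2 .
\]
Here $\eps>0$, $\xi_i>0$, and $\kappa=(\kappa_{ij})$ is a symmetric matrix with inverse $(\kappa^{ij})$. The Chern--Simons term does not contribute to the energy, so $\kappa$ need not be definite. In the standard parity-invariant models it is indefinite.

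Write $|\phi_i|^2=\xi_ie^{u_i}$ and $K_{ij}=\kappa^{ij}\xi_j$, and let $p_{1,i},\dots,p_{N_i,i}$ be the zeros of $\phi_i$, repeated according to multiplicity. The Bogomolny reduction \cite{Bo} leads to
\begin{equation}\label{main}
\Delta u_i=\frac1{\eps^2}\sum_{j,k=1}^nK_{ij}K_{jk}e^{u_j}(e^{u_k}-1)+4\pi\sum_{j=1}^{N_i}\delta_{p_{j,i}}\quad\text{in }\Omega,\qquad1\le i\le n.
\end{equation}
We take $\Omega$ to be $\R^2$ or a closed connected Riemannian surface $\Sigma$, such as a flat torus $\mathbb T^2$. Our only standing assumption is that $K$ is \emph{symmetrizable}:
\begin{equation}\label{sym}
\xi_iK_{ij}=\xi_jK_{ji}\qquad\text{for some fixed }\xi_1,\dots,\xi_n>0 .
\end{equation}
We allow $K$ to be singular. The non-Abelian systems with Cartan matrix $M$ studied in \cite{Y,HLY} also take the form \eqref{main} after a shift of $u$, with $K=M\diag(M^{-1}\one)$ and $\one=(1,\dots,1)$.

Put $N=(N_1,\dots,N_n)$, $\cN=\sum_iN_i$ and $e^u=(e^{u_1},\dots,e^{u_n})$. A solution on $\R^2$ is \emph{topological} if $u(x)\to0$ as $|x|\to\infty$. A family of solutions on $\Sigma$ is \emph{topological} if $e^{u_\eps}\to\one$ in measure as $\eps\to0$.

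For $n=1$, topological solutions were found by Wang \cite{W} and Spruck and Yang \cite{SY} on $\R^2$. Periodic solutions were found by Caffarelli and Yang \cite{CY} and Tarantello \cite{T1}. For systems, the known results depend on the structure of $K$.
\begin{itemize}
\item[\bf a.] \emph{Definite matrices.} Yang \cite{Y} solved the planar problem by minimization. On $\mathbb T^2$, matrices of Cartan type were treated by Nolasco and Tarantello \cite{NT}, Han and Tarantello \cite{HT1,HT2}, and Han, Lin and Yang \cite{HLY}.
\item[\bf b.] \emph{The skew-symmetric system,} $K=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Existence is due to Lin, Ponce and Yang \cite{LPY} on $\R^2$ and to Lin and Prajapat \cite{LP} on $\mathbb T^2$. Huang, Lee and Lin \cite{HLL} proved that the topological solution is unique for small $\eps$, using the non-degeneracy theorem of \cite{CCL}. This extends the scalar results of Choe \cite{C} and Tarantello \cite{T2}; see also \cite{CC}.
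\item[\bf c.] \emph{The family} $K=\left(\begin{smallmatrix}a&-b\\-b&a\end{smallmatrix}\right)$. Huang \cite{H} obtained topological solutions on $\mathbb T^2$ for $b>a>0$, and pointed out that solvability for general $(a,b)$ was open.
\end{itemize}
For a general indefinite $K$, the action functional is strongly indefinite and the system is not cooperative, so these methods do not apply. Two questions arise: \emph{for which $K$ do topological solutions exist, and are they always unique for small $\eps$?} We answer both.

For $\rho\in\R^n$, define
\begin{equation}\label{sfV}
\sigma(\rho)=K(\rho-\one),\qquad f_i(\rho)=\rho_i\sigma_i(\rho),\qquad V(\rho)=\sum_i\xi_i\rho_i\sigma_i(\rho)^2 .
\end{equation}

\begin{theorem}\label{plane}
Let $\Omega=\R^2$ and $\eps>0$, and let the points $p_{j,i}$ be arbitrary. Then \eqref{main} has a topological solution if and only if $N\in\Ran K$.

In particular, if $K$ is invertible, a topological solution always exists. In that case every topological solution decays exponentially and satisfies
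\begin{equation}\label{quant}
\begin{gathered}
\frac1{\eps^2}\int_{\R^2}f(e^u)\,dx=-4\pi K^{-1}N,\\
\int_{\R^2}\Big(\sum_i\xi_ie^{u_i}|\nabla u_i|^2+\frac{V(e^u)}{\eps^2}\Big)dx=4\pi\sum_i\xi_iN_i .
\end{gathered}
\end{equation}
\end{theorem}

\begin{theorem}\label{closed}
Let $\Omega=\Sigma$. If $N\notin\Ran K$, then \eqref{main} has no solution for any $\eps$. If $N\in\Ran K$, then \eqref{main} has a solution for all sufficiently small $\eps$.
\end{theorem}

For invertible $K$ we can say more. Put $q=K^{-1}N$. A \emph{vacuum} is a point $\rho^*\in[0,\infty)^n$ with $f(\rho^*)=0$. We call it \emph{admissible} if
\begin{equation}\label{adm}
\det Df(\rho^*)\neq0,\qquad\text{and}\qquad q_j\,\sigma_j(\rho^*)<0\ \text{ whenever }\rho^*_j=0 .
\end{equation}
The vacuum $\one$ is always admissible, since $Df(\one)=K$.

\begin{theorem}\label{vacua}
Let $\Omega=\Sigma$, let $K$ be invertible, and let $N\ne0$.

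$(i)$ Let $\rho^*$ be an admissible vacuum. There is $c=c(K,\Sigma,\rho^*)>0$ such that \eqref{main} has a solution $u_\eps$ whenever $\eps\cN\le c$, and $e^{u_\eps}\to\rho^*$ in $L^p(\Sigma)$ as $\eps\to0$ for every $p<\infty$. In particular, a topological solution exists for $\eps\cN\le c(K,\Sigma)$, wherever the vortex points lie.

$(ii)$ Suppose that $q_i\neq0$ for all $i$. Then for $\eps\cN\le c(K,\Sigma)$ there is a second solution, and the family of these second solutions is not topological. For large $\eps$ there is no solution.
\end{theorem}

These theorems remove all sign conditions from the existence theory of topological solutions. For example, they settle the existence question in {\bf c} for every $(a,b)$. Uniqueness, on the other hand, does depend on the matrix. Let
\[
K_\theta=\begin{pmatrix}1&0\\-2\theta&-2\end{pmatrix}.
\]
Every matrix $K$ close to $K_\theta$ with $K_{12}<0$ is invertible, indefinite and symmetrizable, so it comes from a Lagrangian of the above form.

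\begin{theorem}\label{nonunique}
For every sufficiently large $\theta$ there is $\tau>0$ with the following property. Let $|K-K_\theta|<\tau$ and $K_{12}<0$. Let $\Omega=\R^2$ or $\mathbb T^2$, let $N_2=0$, and let $p_{1,1},\dots,p_{N_1,1}$ be distinct. Then for all small $\eps$, the system \eqref{main} has at least $2^{N_1}$ topological solutions. If $\Omega=\R^2$ and $N_1=1$, it has at least two for every $\eps>0$.
\end{theorem}

Thus the theorems of \cite{HLL} fail for general $[U(1)]^2$ models, and even a single vortex need not be determined by its position. We do not classify the matrices for which uniqueness holds.

We now outline the proofs. We do not use the action functional. Instead we use the Bogomolny energy, which is the second integral in \eqref{quant}. Its value is fixed by $N$, and its density is nonnegative for \emph{every} symmetrizable $K$. It bounds $\nabla e^{u/2}$ in $L^2$, and in two dimensions the nonlinearity is subcritical in the variable $e^{u/2}$. It also bounds the length of any interface between two vacua, which keeps the solution near a chosen vacuum. Both bounds are uniform along a homotopy that switches off the sources and the nonlinearity together. Degree theory then reduces the problem to an algebraic one.

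The energy identity itself is classical; see \cite{Bo,Tb,Yb}. The interface estimate is the Modica--Mortola argument \cite{Mo}, and on closed surfaces we use the continuation scheme of Mawhin \cite{Ma}. The new observation is that together they give a priori bounds that do not involve the signature of $K$.

For Theorem \ref{nonunique}, the first equation decouples at $K=K_\theta$. Its magnetic field acts as a source in the second equation. This source can sustain a large region in which $\phi_2$ is almost zero, although $\phi_2$ has no vortex. Such a region may be present or absent at each vortex independently.

Section 2 contains the a priori estimates. Theorems \ref{plane}--\ref{vacua} are proved in Section 3, and Theorem \ref{nonunique} in Section 4.

\section{Preliminaries}

We equip $\R^n$ with the inner product $\langle a,b\rangle=\sum_i\xi_ia_ib_i$ and its norm $|a|$. By \eqref{sym}, $K$ is self-adjoint. If $\Pi$ is the orthogonal projection onto $\ker K$, then $\Ran K=\ker\Pi$. Moreover
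\begin{equation}\label{key}
\langle\rho-\one,Kf(\rho)\rangle=\langle\sigma(\rho),f(\rho)\rangle=V(\rho).
\end{equation}
On $[0,\infty)^n$ we have $V\ge0$, with equality exactly at the vacua.

Given $u$, we write $\rho=e^u$, $\varphi=e^{u/2}$ and $|\nabla\varphi|^2=\sum_i\xi_i|\nabla\varphi_i|^2$. A bar denotes a mean value. With $\mu_i=\sum_j\delta_{p_{j,i}}$, the system \eqref{main} is the case $t=1$ of
\begin{equation}\label{teq}
\Delta u=t\Big(\frac1{\eps^2}Kf(e^u)+4\pi\mu\Big),\qquad0<t\le1 .
\end{equation}
Near a point $p$ that has mass $k_i$ for $\mu_i$, a solution is required to have $u_i-2tk_i\ln|x-p|$ bounded, in isothermal coordinates. This difference is then $C^1$ by elliptic regularity.

\begin{lemma}\label{energy}
Let $u$ solve \eqref{teq} on $D$. Here either $D=\Sigma$, or $D$ is a planar disc containing the vortex points and $u=0$ on $\partial D$. Then $\varphi\in H^1(D)$ and
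\[
4\int_D|\nabla\varphi|^2+\frac t{\eps^2}\int_DV(\rho)=4\pi t\langle\one,N\rangle .
\]
\end{lemma}

\begin{proof}
Away from the vortex points, \eqref{key} gives
\[
\operatorname{div}\sum_i\xi_i(\rho_i-1)\nabla u_i=4|\nabla\varphi|^2+\frac t{\eps^2}V(\rho).
\]
Integrate over $D$ with discs of radius $r$ about the vortex points removed. There is no contribution from $\partial D$. The circle about $p$ contributes
\[
\sum_i\xi_i\int_{\partial B_r(p)}(1-\rho_i)\,\partial_ru_i\longrightarrow4\pi t\sum_i\xi_ik_i\qquad\text{as }r\to0,
\]
since $\rho_i(p)=0$ when $k_i>0$, and $u_i$ is $C^1$ near $p$ when $k_i=0$. This proves the identity. As $\varphi$ is continuous, it also follows that $\varphi\in H^1(D)$.
\end{proof}

\begin{lemma}\label{isol}
There are $\delta,C_0>0$, depending only on $K$ and $\xi$, such that
\[
|a|\le C_0\big(\sqrt{V(e^a)}+|\Pi a|\big)\qquad\text{for }a\in\R^n,\ |a|\le2\delta .
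\]
\end{lemma}

\begin{proof}
We have $|a|\le C(|Ka|+|\Pi a|)$ for all $a$. For small $a$, we also have $\sigma(e^a)=Ka+O(|a|^2)$ and $|\sigma(e^a)|^2\le2V(e^a)$.
\end{proof}

The next lemma will be applied to functions built from the cut-off
\[
\eta_\delta(s)=\min\{1,(s/\delta-1)_+\},
\]
which vanishes for $s\le\delta$ and equals $1$ for $s\ge2\delta$.

\begin{lemma}\label{interface}
Let $h\in H^1(D)$ with $0\le h\le1$. Put $A=\int_D|\nabla h|^2$ and $B=|\{0<h<1\}|$.

$(i)$ If $D$ is a planar disc and $h\in H^1_0(D)$, then $|\{h=1\}|\le CAB$ with an absolute constant $C$.

$(ii)$ If $D$ is $\Sigma$ or a small geodesic disc in $\Sigma$, then $\bar h(1-\bar h)\le C_D(1+A)B$.
\end{lemma}

\begin{proof}
Since $\nabla h=0$ a.e.\ outside $\{0<h<1\}$, we have $\|\nabla h\|_{L^1}^2\le AB$. Part $(i)$ follows from the Sobolev inequality $\|h\|_{L^2}\le C\|\nabla h\|_{L^1}$. Part $(ii)$ follows from the inequality $\|h-\bar h\|_{L^2}\le C_D\|\nabla h\|_{L^1}$ and the identity
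\[
\bar h(1-\bar h)=\overline{h(1-h)}+\overline{(h-\bar h)^2}.\qedhere
\]
\end{proof}

We shall also use Poincar\'e's inequality in the following form. If $|w|\le M$ on a subset of $D$ of measure at least $m>0$, then
\begin{equation}\label{poinc}
\|w\|_{H^1(D)}\le C(D,m)\big(M+\|\nabla w\|_{L^2(D)}\big).
\end{equation}

We turn to the plane, where we may take $\eps=1$ by scaling. In complex notation, put
\begin{equation}\label{u0R}
u^R_{0,i}(x)=\sum_{j=1}^{N_i}2\ln\frac{R\,|x-p_{j,i}|}{|R^2-\overline{p_{j,i}}\,x|}\le0\qquad\text{in }B_R=B_R(0).
\end{equation}
Then $\Delta u_0^R=4\pi\mu$ in $B_R$ and $u_0^R=0$ on $\partial B_R$. We also fix
\[
g_i(x)=\sum_{j=1}^{N_i}2\zeta(|x-p_{j,i}|)\ln|x-p_{j,i}|\le0,
\]
where $0\le\zeta\le1$ is smooth, equals $1$ near $0$, and is supported in $[0,1)$.

\begin{lemma}\label{compact}
Let $N\in\Ran K$ and $\eps=1$. For a sequence $R\to\infty$, let $u^R$ solve \eqref{main} in $B_R$ with $u^R=0$ on $\partial B_R$. Then, along a subsequence, $u^R-g\to u-g$ in $C^1_{\rm loc}(\R^2)$, where $u$ is a topological solution of \eqref{main}.
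\end{lemma}

\begin{proof}
All constants below are independent of $R$.

\emph{Step 1: $u^R$ is small outside a set of bounded measure.}
Since $\Pi K=0$, we have $\Pi u^R=\Pi u_0^R$. By \eqref{u0R},
\[
u_0^R(x)=2N\ln(|x|/R)+O(1/|x|)\qquad\text{for }1+2\max|p_{j,i}|\le|x|\le R,
\]
uniformly in $R$. As $\Pi N=0$, it follows that
\begin{equation}\label{Piu}
|\Pi u^R(x)|\le C/|x|
\end{equation}
in this region. Choose $R_0$ so that $C_0|\Pi u^R|\le\delta/2$ for $|x|\ge R_0$.

Let $h=\eta_\delta(|u^R|)\in H^1_0(B_R)$. On $\{0<h<1\}$ we have $\delta<|u^R|<2\delta$, and so $|\nabla h|\le C|\nabla\varphi|$. On the part of this set outside $B_{R_0}$, Lemma \ref{isol} gives $V\ge(\delta/2C_0)^2$. By Lemma \ref{energy}, the quantities $A$ and $B$ of Lemma \ref{interface} are therefore bounded. Part $(i)$ of that lemma gives a constant $m>0$ with
\begin{equation}\label{meas}
|\{x\in B_R:|u^R(x)|>\delta\}|\le m .
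\end{equation}

\emph{Step 2: uniform local bounds.}
Fix $L$ with $\pi L^2=2m$, and consider any disc $B_{4L}(x_0)\subset B_R$. By \eqref{meas}, $|u^R|\le\delta$ on a subset of $B_L(x_0)$ of measure at least $m$. By Lemma \ref{energy} and \eqref{poinc}, $\varphi$ is bounded in $H^1(B_{4L}(x_0))$, and hence in every $L^p$ with $p<\infty$. Since $f$ is a polynomial in $\varphi$, the function $\Delta(u^R-g)$ is bounded in $L^4(B_{4L}(x_0))$.

Write $u^R-g=v+H$, where $H$ is harmonic and $v=0$ on $\partial B_{4L}(x_0)$. Then $v$ is bounded in $C^{1,1/2}$. We have $H_i\le\rho_i+|g_i|+C$, and the right side is bounded in $L^1$. The mean value property gives $H_i\le C$ on $B_{3L}(x_0)$.

At a point of $B_L(x_0)$ where $|u^R|\le\delta$, we have $H_i\ge-C$, because $g_i\le0$. Harnack's inequality now bounds $H$ on $B_{2L}(x_0)$. Hence
\[
\|u^R-g\|_{C^{1,1/2}(B_L(x_0))}\le C,
\]
with $C$ independent of $x_0$.

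\emph{Step 3: the limit.}
A subsequence converges to a solution $u$ on $\R^2$ with $u-g$ bounded in $C^1(\R^2)$. The bounds \eqref{Piu} and \eqref{meas} pass to the limit, and $V(e^u)\in L^1(\R^2)$ by Fatou's lemma.

Outside a compact set, $u$ is bounded and Lipschitz. So \eqref{meas} forces $|u(x)|\le2\delta$ for large $|x|$. In the same way, the integrability of $V(e^u)$ forces $V(e^{u(x)})\to0$ as $|x|\to\infty$. Lemma \ref{isol} and \eqref{Piu} then give $u(x)\to0$.
\end{proof}

For the rest of this section, let $\Omega=\Sigma$ and $0\neq N\in\Ran K$. Fix a point $x_*$ that is not a vortex point, and define $u_0$ by
\[
\Delta u_0=4\pi\mu-\frac{4\pi N}{|\Sigma|},\qquad u_0(x_*)=0 .
\]
The components of $u_0$ are integrable and bounded above. On the Banach space $X=C(\Sigma;\Ran K)$, define for $0\le t\le1$
\begin{equation}\label{Phi}
\begin{aligned}
F_t(v)&=\frac1{\eps^2}Kf(e^{tu_0+v})+\frac{4\pi N}{|\Sigma|},\\
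\Phi_t(v)&=v-\bar v+\overline{F_t(v)}-t\Delta^{-1}\big(F_t(v)-\overline{F_t(v)}\big).
\end{aligned}
\end{equation}
Here $\Delta^{-1}$ acts on functions of mean zero. The map $(\eps,t,v)\mapsto F_t(v)$ is continuous into $L^2$ by dominated convergence, and $H^2(\Sigma)$ embeds compactly in $C(\Sigma)$. Thus $\Phi_t$ is a homotopy of compact perturbations of the identity on $X$.

We have $\Phi_t(v)=0$ if and only if $\overline{F_t(v)}=0$ and $\Delta v=tF_t(v)$. In that case put $u=tu_0+v$. For $t>0$, $u$ solves \eqref{teq}. For $t=0$, $u$ is a constant with $F_0(u)=0$.

Every zero of $\Phi_t$, $0\le t\le1$, satisfies
\begin{equation}\label{basic}
\begin{gathered}
\int_\Sigma|\nabla\varphi|^2\le\pi\langle\one,N\rangle,\qquad\int_\Sigma V(\rho)\le4\pi\eps^2\langle\one,N\rangle,\\
K\int_\Sigma f(\rho)=-4\pi\eps^2N .
\end{gathered}
\end{equation}
The last relation is $\overline{F_t(v)}=0$. For $t>0$, the first two follow from Lemma \ref{energy}. For $t=0$, they hold because \eqref{key} gives $|\Sigma|V(\rho)=4\pi\eps^2\langle\one-\rho,N\rangle$.

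\begin{lemma}\label{bound}
Consider a family of zeros of $\Phi_t$, with $t\in[0,1]$ and $\eps$ in a compact subset of $(0,\infty)$. Suppose that $\bar\varphi$ is bounded. Suppose also that, for each $i$, one of the following holds:

$(a)$ $\bar\varphi_i$ is bounded away from zero;

$(b)$ $K$ is invertible and $q_i\ne0$.

\noindent Then the family is bounded in $X$.
\end{lemma}

\begin{proof}
By \eqref{basic}, $\varphi$ is bounded in $H^1$. So $F_t(v)$ is bounded in $L^2$, and $v-\bar v$ is bounded in $L^\infty$. Jensen's inequality gives $t\,\overline{u_{0,i}}+\bar v_i\le\ln\overline{\rho_i}\le C$, so $\bar v_i\le C$. Consequently $\rho$ is bounded, and
\[
\rho_i+|f_i(\rho)|\le Ce^{\bar v_i}\qquad\text{on }\Sigma .
\]
In case $(a)$, this bounds $\bar v_i$ from below. In case $(b)$ it does so too, because $\int_\Sigma f_i(\rho)=-4\pi\eps^2q_i$.
\end{proof}

\begin{lemma}\label{global}
Let $K$ be invertible and $q_i\neq0$ for all $i$. Then every zero of $\Phi_t$ satisfies $|\bar\varphi|^2\le C(1+\eps^{-2})$, where $C=C(K,N,\Sigma)$. If $\eps$ is large, $\Phi_t$ has no zero.
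\end{lemma}

\begin{proof}
Put $a=\bar\varphi$, $a^2=(a_1^2,\dots,a_n^2)$ and $w=\varphi-a$. By \eqref{basic}, $\|w\|_{L^6}\le C$. Since $K$ is invertible, there is an index $j$ with $|(Ka^2)_j|\ge2c_1|a|^2$, where $c_1>0$ depends only on $K$. Also
\[
\sigma_j(\rho)=(Ka^2)_j+O(|a||w|+|w|^2+1).
\]
Hence there is $c_2>0$ such that, if $|a|\ge1/c_2$, then $|\sigma_j|\ge c_1|a|^2$ on the set $E=\{|w|\le c_2|a|\}$.

Assume $|a|\ge1/c_2$. On $E$ we have $|f_j|\le CV/|a|^2$. Outside $E$ we have $|w|\ge1$ and $|\varphi|\le C|w|$, so that $|f_j|\le C|w|^4\le C|w|^6/|a|^2$. By \eqref{basic},
\[
4\pi\eps^2|q_j|\le\int_\Sigma|f_j|\le\frac{C(\eps^2+1)}{|a|^2}.
\]
This proves the first assertion. For $\eps\ge1$, it shows that $\varphi$ is bounded in $H^1$ independently of $\eps$. Then $4\pi\eps^2|q_1|\le\int_\Sigma|f_1|\le C$, which bounds $\eps$.
\end{proof}

\section{Proof of Theorems \ref{plane}--\ref{vacua}}

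\begin{proof}[\bf Proof of Theorem \ref{plane}]
By scaling we may assume $\eps=1$.

\emph{Necessity.} Let $u$ be a topological solution and let $b\in\ker K$. The function
\[
\langle b,u\rangle-2\sum_i\xi_ib_i\sum_j\ln|x-p_{j,i}|
\]
is harmonic on $\R^2$ and grows at most logarithmically, so it is constant. Letting $|x|\to\infty$ gives $\langle b,N\rangle=0$. Thus $N\in\Ran K$.

\emph{Sufficiency.} Fix $R$ so large that $B_R$ contains the vortex points. For $t\in[0,1]$ and $v\in C(\overline{B_R};\R^n)$, let $T(t,v)$ be the solution of
\[
\Delta T=tKf(e^{tu_0^R+v})\ \text{ in }B_R,\qquad T=0\ \text{ on }\partial B_R .
\]
The map $T$ is continuous and compact, and $T(0,\cdot)=0$.

If $v=T(t,v)$ with $t>0$, then $u=tu_0^R+v$ solves \eqref{teq} and vanishes on $\partial B_R$. By Lemma \ref{energy}, $\varphi-\one$ is bounded in $H^1_0(B_R)$ independently of $t$. So $f(e^u)$ is bounded in $L^2$, and $v$ is bounded in $H^2(B_R)\subset C(\overline{B_R})$.

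The Leray--Schauder theorem \cite[Theorem 11.6]{GT} gives a fixed point at $t=1$. This is a solution of \eqref{main} in $B_R$ with zero boundary values. If $N\in\Ran K$, Lemma \ref{compact} now yields a topological solution on $\R^2$.

\emph{Decay.} Let $K$ be invertible and let $u$ be topological. For large $|x|$ we have $\Delta u=K^2u+O(|u|^2)$. Hence
\[
\Delta|u|^2\ge2|Ku|^2-C|u|^3\ge\gamma^2|u|^2
\]
for some $\gamma>0$. The maximum principle gives $|u|^2\le Ce^{-\gamma|x|}$ for large $|x|$, and interior estimates give exponential decay of $\nabla u$. Integrating \eqref{main}, and repeating the proof of Lemma \ref{energy} on large discs, we obtain \eqref{quant}.
\end{proof}

The next two proofs use the same continuation argument. Let $\Lambda$ be a continuous real function on $[0,1]\times X$, and put
\[
\cO_t=\{v\in X:\Lambda(t,v)>1/2\}.
\]
Suppose that no zero of $\Phi_t$ has $\Lambda=1/2$, and that the zeros with $\Lambda>1/2$ are bounded uniformly in $t$. Then
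\begin{equation}\label{deg}
\deg(\Phi_1,\cO_1,0)=\deg(\Phi_0,\cO_0,0)=\deg(F_0|_{\Ran K},\cO_0\cap\Ran K,0).
\end{equation}
Here all sets are intersected with a sufficiently large ball, and $\Ran K$ is identified with the constant functions in $X$. The first equality is the homotopy invariance of the Leray--Schauder degree, for domains that vary with $t$. The second is its reduction property: $I-\Phi_0$ takes values in the constants, and $\Phi_0=F_0$ on the constants. See \cite{D,Ma} for these properties.

\begin{proof}[\bf Proof of Theorem \ref{closed}]
Integrating \eqref{main} shows that $N\in\Ran K$ is necessary. If $N=0$, then $u=0$ is a solution. So let $0\ne N\in\Ran K$.

Choose a small geodesic disc $D$ about $x_*$, free of vortex points, on which $C_0|\Pi u_0|\le\delta/2$. For $u=tu_0+v$, put
\[
h=1-\eta_\delta(|u|),\qquad\Lambda(t,v)=\frac1{|D|}\int_Dh .
\]
Let $\Phi_t(v)=0$. Since $\Pi u=t\Pi u_0$, Lemma \ref{isol} gives $V\ge(\delta/2C_0)^2$ on $D\cap\{0<h<1\}$. By \eqref{basic} and Lemma \ref{interface}$(ii)$, we get $\Lambda(1-\Lambda)\le C\eps^2$. Hence $\Lambda\ne1/2$ if $\eps$ is small.

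If $\Lambda>1/2$, then $|u|\le2\delta$ on a set of measure at least $|D|/2$. By \eqref{poinc} and Lemma \ref{bound}, such zeros are bounded. So \eqref{deg} applies, with
\[
\cO_0\cap\Ran K=\{a\in\Ran K:|a|<3\delta/2\}.
\]

By \eqref{key} and Lemma \ref{isol}, the map $a\mapsto Kf(e^a)$ vanishes in the closure of this ball only at $a=0$. Its derivative there is $K^2$, which is positive definite on $\Ran K$. Thus its degree is $1$. For small $\eps$, the same is true of
\[
\eps^2F_0(a)=Kf(e^a)+4\pi\eps^2N/|\Sigma| .
\]
Therefore $\Phi_1$ has a zero, and this gives a solution of \eqref{main}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{vacua}]
$(i)$ Choose $\delta_*>0$ so that $f$ is a diffeomorphism on a neighbourhood of the ball $\mathcal B=\{|\rho-\rho^*|\le2\delta_*\}$. By \eqref{adm}, we may also assume that on $\mathcal B$
\begin{equation}\label{signs}
\rho_i>0\ \text{ if }\rho_i^*>0,\qquad\qquad q_j\sigma_j(\rho)<0\ \text{ if }\rho_j^*=0 .
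\end{equation}
The choice of $\delta_*$ does not depend on $N$, since it is enough that each such $\sigma_j$ keeps its sign on $\mathcal B$. For $u=tu_0+v$, put
\[
h=1-\eta_{\delta_*}(|e^u-\rho^*|),\qquad\Lambda(t,v)=\bar h .
\]
The function $\Lambda$ is continuous by dominated convergence.

The compact set $\{\rho\in[0,\infty)^n:\delta_*\le|\rho-\rho^*|\le2\delta_*\}$ contains no vacuum, so $V$ has a positive lower bound on it. Also $|\nabla h|\le C|\nabla\varphi|$. For a zero of $\Phi_t$, \eqref{basic} therefore gives $A\le C\cN$ and $B\le C\eps^2\cN$ in Lemma \ref{interface}. Thus
\begin{equation}\label{dich}
\Lambda(1-\Lambda)\le C\eps^2\cN^2,\qquad C=C(K,\Sigma,\rho^*).
\end{equation}
In particular, $\Lambda\neq1/2$ if $\eps\cN\le c$ and $c$ is small.

If $\Lambda>1/2$, then $\rho\in\mathcal B$ on a set of measure at least $|\Sigma|/2$. So $\bar\varphi$ is bounded, by \eqref{poinc}. Condition $(a)$ of Lemma \ref{bound} holds when $\rho_i^*>0$, and condition $(b)$ holds when $\rho_i^*=0$. Hence \eqref{deg} applies.

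The zeros $a$ of $F_0$ in $\cO_0\cap\R^n$ correspond, through $\rho=e^a$, to the solutions of
\begin{equation}\label{alg}
f(\rho)=-\frac{4\pi\eps^2}{|\Sigma|}\,q,\qquad|\rho-\rho^*|<\frac{3\delta_*}2,
\end{equation}
whose components are all positive. We have $\eps^2|q|\le C\eps^2\cN\le Cc^2$. So for small $c$, \eqref{alg} has exactly one solution in $\R^n$. Its components are positive by \eqref{signs}: if $\rho_j^*=0$, then
\[
\rho_j=-\frac{4\pi\eps^2q_j}{|\Sigma|\,\sigma_j(\rho)}>0 .
\]
The derivative of $F_0$ at this zero is $\eps^{-2}K\,Df(\rho)\diag(\rho)$. Therefore
\begin{equation}\label{locdeg}
\deg(\Phi_1,\cO_1,0)=\operatorname{sign}\big(\det K\,\det Df(\rho^*)\big)\neq0,
\end{equation}
and \eqref{main} has a solution $u_\eps$ with $\Lambda>1/2$.

Now let $\eps\to0$. By \eqref{dich}, $e^{u_\eps}\in\mathcal B$ outside a set of measure $O(\eps^2)$. By \eqref{basic}, $V(e^{u_\eps})\to0$ in $L^1$. Since $\rho^*$ is the only vacuum in $\mathcal B$, we get $e^{u_\eps}\to\rho^*$ in measure. By \eqref{basic} and \eqref{poinc}, $e^{u_\eps/2}$ is bounded in $H^1$. So the convergence holds in every $L^p$ with $p<\infty$.

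$(ii)$ Since $K$ is invertible, the solutions of \eqref{main} are exactly the functions $u_0+v$ with $\Phi_1(v)=0$. By Lemma \ref{global}, there are none for large $\eps$. By Lemmas \ref{bound} and \ref{global}, they are bounded in $X$ when $\eps$ ranges over a compact subset of $(0,\infty)$. Deforming $\eps$ to a large value, we see that $\Phi_1$ has degree $0$ on large balls.

For $\rho^*=\one$, the degree in \eqref{locdeg} is $1$. So for $\eps\cN\le c$ there is another solution, with $\Lambda<1/2$. By \eqref{dich}, this solution satisfies
\[
|\{|e^u-\one|\le\delta_*\}|\le C\eps^2\cN^2 .
\]
Hence these solutions do not form a topological family.
\end{proof}

\section{Proof of Theorem \ref{nonunique}}

We use the following known fact about the scalar equation.

\medskip
\noindent{\bf Theorem A.} \cite{SY,CHMY} {\it The equation $\Delta U=e^U(e^U-1)+4\pi\delta_0$ in $\R^2$ has a radial solution $U=U(r)<0$ such that $U$ and $U'$ decay exponentially as $r\to\infty$.}
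\medskip

Put $s=e^U$ and $\Psi=2\ln r-U$. Then $\Psi$ is smooth and $\Delta\Psi=s(1-s)$. Hence $r\Psi'=2-rU'$ increases strictly from $0$ to $2$. In particular, $U'>0$.

For $\rho=(s,e^z)$, a direct computation gives $K_\theta f(\rho)=\big(s(s-1),\,G(s,z)\big)$, where
\[
G(s,z)=4e^z\big(e^z-1-\theta(1-s)\big)+2\theta s(1-s).
\]
Let $z_-=-\ln2$ and $z_+=\ln(2+\theta)$. For every $s\in[0,1]$,
\begin{equation}\label{const}
G(s,z_-)=-1-2\theta(1-s)^2\le-1,\qquad G(s,z_+)\ge8 .
\end{equation}
So the constants $z_\pm$ are strict barriers for the second equation. The next lemma gives a second pair of barriers, which forces $e^z$ to be very small at the vortex. Differential inequalities are understood in the weak sense.

\begin{lemma}\label{barrier}
If $\theta$ is large, there are $\beta>0$ and radial Lipschitz functions $\underline z\le\overline z\le z_+$ on $\R^2$ such that $\underline z=z_-$ and $\overline z=z_+$ outside a disc, $\overline z(0)\le-\theta$, and
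\[
\Delta\underline z\ge G(s(r),\underline z)+\beta,\qquad\Delta\overline z\le G(s(r),\overline z)-\beta .
\]
\end{lemma}

\begin{proof}
\emph{The upper barrier.} Let $R=\theta^{1/4}$ and $Q=1+\theta(1-s)$. By Theorem A, for large $\theta$ we have $Q\le2$ and $r\Psi'\ge3/2$ when $r\ge R/2$. Put $\overline z=z_+$ for $r\ge R$, and
\[
\overline z=z_++2\theta\big(\Psi(r)-\Psi(R)\big)+2(R^2-r^2)\qquad\text{for }r\le R .
\]
On $[R/2,R]$ we have $\overline z'\ge3\theta/R-4R>0$. Since $\Psi(R)-\Psi(R/2)\ge\frac32\ln2>1$, on $[0,R/2]$ we have
\[
\overline z\le z_+-2\theta+2\sqrt\theta\le-\theta .
\]
Thus $\overline z\le z_+$ everywhere. For $r<R$,
\[
G(s,\overline z)-\Delta\overline z=4e^{\overline z}(e^{\overline z}-Q)+8 .
\]
The first term on the right is at least $-Q^2\ge-4$ on $[R/2,R]$. On $[0,R/2]$ it is at least $-4(1+\theta)e^{-\theta}\ge-4$. At $r=R$ the derivative of $\overline z$ jumps down, so the singular part of $\Delta\overline z$ is negative. Together with \eqref{const}, this gives $\Delta\overline z\le G(s,\overline z)-4$ on $\R^2$.

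\emph{The lower barrier.} Keep $\theta$ fixed. Let $T>R$ be large and put $\beta=(T+1)^{-2}$. Let $\chi$ equal $1$ on $[0,T]$, vanish on $[T+1,\infty)$, and be affine in between. Put
\[
m(r)=\chi(r)\Big(2\theta r\Psi'(r)+\frac{\beta r^2}2\Big),\qquad\underline z(r)=z_--\int_r^\infty\frac{m(y)}y\,dy .
\]
Then $0\le m\le4\theta+1$, $\underline z\le z_-$, and $\Delta\underline z=m'/r$. Note that
\[
G(s,z)\le2\theta s(1-s)-2e^z\qquad\text{for }z\le z_- .
\]

For $r<T$ we have $\Delta\underline z=2\theta s(1-s)+\beta\ge G(s,\underline z)+\beta$. For $T<r<T+1$ we have
\[
\Delta\underline z\ge-\frac{4\theta+1}T,\qquad\underline z\ge z_--\frac{4\theta+1}T .
\]
If $T$ is large, then in this annulus $e^{\underline z}\ge1/4$, and hence $G(s,\underline z)\le-1/4\le\Delta\underline z-\beta$. For $r>T+1$ the required inequality follows from \eqref{const}.

Finally, for $r\le R$ we have $\underline z\le z_-+2\theta(\Psi(r)-\Psi(R))\le\overline z$. For $r\ge R$ we have $\underline z\le z_-<\overline z$.
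\end{proof}

\begin{lemma}\label{psi}
There is a smooth positive radial function $\psi$, constant outside a disc, such that
\[
L\psi:=-\Delta\psi+s(2s-1)\psi\ge c>0\qquad\text{on }\R^2 .
\]
\end{lemma}

\begin{proof}
The function $\psi_0=rU'=2-r\Psi'$ is smooth and positive. Applying $r\partial_r+2$ to the equation for $U$ gives $L\psi_0=2s(1-s)$, which is positive for $r>0$.

Let $\omega$ be a smooth positive radial function with $\Delta\omega(0)<0$ and $\omega=1$ for $r\ge1$. Since $s(0)=0$ and $s(\infty)=1$, the function $L\omega$ has a positive lower bound near $0$ and near infinity. Hence $L(\psi_0+\alpha\omega)$ has a positive lower bound on $\R^2$ for small $\alpha>0$. Since $\psi_0$ and $\psi_0'$ decay exponentially, this remains true after $\psi_0$ is cut off at a sufficiently large radius.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{nonunique}]
Fix $\theta$ as in Lemma \ref{barrier}. Rescale so that the coupling parameter becomes $1$, and let $P_j=p_{j,1}/\eps$ be the vortex points in the rescaled domain $\Omega_\eps$. Choose $\ell=\ell(\eps)\to\infty$ so that the discs $B_{2\ell}(P_j)$ are embedded and disjoint.

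\emph{Step 1: the barriers.}
Let $0\le\zeta\le1$ be smooth, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Put
\[
U_\eps=\sum_j\zeta(|x-P_j|/\ell)\,U(|x-P_j|),\qquad s_\eps=e^{U_\eps}\in[0,1].
\]
By Theorem A, $\Delta U_\eps=s_\eps(s_\eps-1)+4\pi\sum_j\delta_{P_j}+o(1)$ uniformly as $\eps\to0$. Also $s_\eps=1-o(1)$ outside the discs $B_\ell(P_j)$.

Let $\psi_\eps$ equal $\psi(|x-P_j|)$ on each $B_\ell(P_j)$, and the constant $\psi(\infty)$ elsewhere. Fix a subset $J\subset\{1,\dots,N_1\}$. Let $(\underline z_J,\overline z_J)$ equal $(\underline z,\overline z)(|x-P_j|)$ on $B_\ell(P_j)$ for $j\in J$, and $(z_-,z_+)$ elsewhere.

By \eqref{const} and Lemmas \ref{barrier} and \ref{psi}, we may decrease $\beta$ so that, for all small $\eps$,
\begin{equation}\label{strict}
\begin{gathered}
\Delta\psi_\eps\le s_\eps(2s_\eps-1)\psi_\eps-\beta,\\
\Delta\underline z_J\ge G(s_\eps,\underline z_J)+\beta,\qquad\Delta\overline z_J\le G(s_\eps,\overline z_J)-\beta .
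\end{gathered}
\end{equation}
The constant $\beta$ depends only on $\theta$.

For $y=(u_1-U_\eps,u_2)$, the system \eqref{main} has the form $\Delta y=H(x,y)$. In the range $|y_1|\le1$, $y_2\le z_+$, we have
\[
\begin{aligned}
H_1&=s_\eps(2s_\eps-1)y_1+O(y_1^2)+O(\tau)+o(1),\\
H_2&=G(s_\eps,y_2)+O(|y_1|)+O(\tau).
\end{aligned}
\]
The implied constants depend only on $\theta$. Put
\[
\underline y=(-\gamma\psi_\eps,\underline z_J),\qquad\overline y=(\gamma\psi_\eps,\overline z_J).
\]
Choose first $\gamma>0$ small, then $\tau$ small, and then $\eps$ small. Neither $\gamma$ nor $\tau$ depends on the vortex points. By \eqref{strict}, for every continuous $y$ with $\underline y\le y\le\overline y$,
\begin{equation}\label{coupled}
\begin{aligned}
\Delta\underline y_1&\ge H_1(x,\underline y_1,y_2),&\qquad\Delta\overline y_1&\le H_1(x,\overline y_1,y_2),\\
\Delta\underline y_2&\ge H_2(x,y_1,\underline y_2),&\qquad\Delta\overline y_2&\le H_2(x,y_1,\overline y_2).
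\end{aligned}
\end{equation}

\emph{Step 2: a solution between the barriers.}
We use the method of coupled upper and lower solutions \cite{P}. Let $D=\Omega_\eps$ in the case of the torus. In the case of the plane, let $D$ be a disc containing all the discs $B_{2\ell}(P_j)$, and impose $y=0$ on $\partial D$. Note that $\underline y\le0\le\overline y$ on $\partial D$.

Choose $\lambda>0$ so large that $\lambda y_i-H_i(x,y)$ is increasing in $y_i$ on the range of the barriers, for $i=1,2$. By \eqref{coupled} and the weak maximum principle, the compact map
\[
y\longmapsto(-\Delta+\lambda)^{-1}\big(\lambda y-H(x,y)\big)
\]
sends $\{y\in C(\overline D;\R^2):\underline y\le y\le\overline y\}$ into itself. Schauder's theorem gives a fixed point. This is a solution $u^J$ of \eqref{main} in $D$.

\emph{Step 3: these solutions are topological and distinct.}
In the planar case, $u^J=0$ on $\partial D$. Letting the radius of $D$ tend to infinity and applying Lemma \ref{compact}, we obtain a topological solution on $\R^2$ between the same barriers. We denote it again by $u^J$.

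On the torus, return to the original variables. The barriers show that $\rho=e^{u^J}$ is bounded. They also show that, outside discs of radius $O(\eps)$ about the vortex points, $\rho$ lies in a fixed compact subset of $(0,\infty)^2$. On that subset $|\rho-\one|^2\le CV(\rho)$, because $K$ is invertible. Lemma \ref{energy} then gives $\|\rho-\one\|_{L^2(\mathbb T^2)}\le C\eps$. So the family $u^J$ is topological.

In both cases,
\[
u^J_2(p_{j,1})\le-\theta\quad\text{for }j\in J,\qquad\qquad u^J_2(p_{j,1})\ge-\ln2\quad\text{for }j\notin J .
\]
Hence the $2^{N_1}$ solutions $u^J$ are distinct. For a single vortex in $\R^2$, the problems for different values of $\eps$ are equivalent by scaling. This gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} E.~B. Bogomolny. The stability of classical solutions. {\em Yad. Fiz.}, 24:861--870, 1976.

\bibitem{CY} L.~Caffarelli and Y.~Yang. Vortex condensation in the Chern--Simons Higgs model: an existence theorem. {\em Comm. Math. Phys.}, 168:321--336, 1995.

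\bibitem{CHMY} X.~Chen, S.~Hastings, J.~B. McLeod, and Y.~Yang. A nonlinear elliptic equation arising from gauge field theory and cosmology. {\em Proc. Roy. Soc. London Ser. A}, 446:453--478, 1994.

\bibitem{CC} Z.-Y. Chen and J.-L. Chern. Topological multivortex solutions for the Chern--Simons system with two Higgs particles. {\em Comm. Partial Differential Equations}, 41:705--731, 2016.

\bibitem{CCL} J.-L. Chern, Z.-Y. Chen, and C.-S. Lin. Uniqueness of topological solutions and the structure of solutions for the Chern--Simons system with two Higgs particles. {\em Comm. Math. Phys.}, 296:323--351, 2010.

\bibitem{C} K.~Choe. Uniqueness of the topological multivortex solution in the self-dual Chern--Simons theory. {\em J. Math. Phys.}, 46:012305, 2005.

\bibitem{D} K.~Deimling. {\em Nonlinear functional analysis}. Springer, Berlin, 1985.

\bibitem{GT} D.~Gilbarg and N.~Trudinger. {\em Elliptic partial differential equations of second order}. Springer, Berlin, 2001.

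\bibitem{HLY} X.~Han, C.-S. Lin, and Y.~Yang. Resolution of Chern--Simons--Higgs vortex equations. {\em Comm. Math. Phys.}, 343:701--724, 2016.

\bibitem{HT1} X.~Han and G.~Tarantello. Doubly periodic self-dual vortices for a relativistic non-Abelian Chern--Simons model. arXiv:1209.3535.

\bibitem{HT2} X.~Han and G.~Tarantello. Multiple solutions for the non-Abelian Chern--Simons--Higgs vortex equations. arXiv:1805.09970.

\bibitem{HKP} J.~Hong, Y.~Kim, and P.~Y. Pac. Multivortex solutions of the Abelian Chern--Simons--Higgs theory. {\em Phys. Rev. Lett.}, 64:2230--2233, 1990.

\bibitem{H} H.-Y. Huang. Vortex condensation in general $U(1)\times U(1)$ Abelian Chern--Simons model on a flat torus.

\bibitem{HLL} H.-Y. Huang, Y.~Lee, and C.-S. Lin. Uniqueness of topological multi-vortex solutions for a skew-symmetric Chern--Simons system. {\em J. Math. Phys.}, 56(4), 2015. arXiv:1408.6574.

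\bibitem{JW} R.~Jackiw and E.~Weinberg. Self-dual Chern--Simons vortices. {\em Phys. Rev. Lett.}, 64:2234--2237, 1990.

\bibitem{KLKLM} C.~Kim, C.~Lee, P.~Ko, B.-H. Lee, and H.~Min. Schr\"odinger fields on the plane with $[U(1)]^N$ Chern--Simons interactions and generalized self-dual solitons. {\em Phys. Rev. D}, 48:1821--1840, 1993.

\bibitem{LPY} C.-S. Lin, A.~Ponce, and Y.~Yang. A system of elliptic equations arising in Chern--Simons field theory. {\em J. Funct. Anal.}, 247:289--350, 2007.

\bibitem{LP} C.-S. Lin and J.~Prajapat. Vortex condensates for relativistic Abelian Chern--Simons model with two Higgs scalar fields and two gauge fields on a torus. {\em Comm. Math. Phys.}, 288:311--347, 2009.

\bibitem{Ma} J.~Mawhin. {\em Topological degree methods in nonlinear boundary value problems}. CBMS Regional Conference Series 40. Amer. Math. Soc., Providence, 1979.

\bibitem{Mo} L.~Modica. The gradient theory of phase transitions and the minimal interface criterion. {\em Arch. Rational Mech. Anal.}, 98:123--142, 1987.

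\bibitem{NT} M.~Nolasco and G.~Tarantello. Vortex condensates for the $SU(3)$ Chern--Simons theory. {\em Comm. Math. Phys.}, 213:599--639, 2000.

\bibitem{P} C.~V. Pao. {\em Nonlinear parabolic and elliptic equations}. Plenum Press, New York, 1992.

\bibitem{SY} J.~Spruck and Y.~Yang. Topological solutions in the self-dual Chern--Simons theory: existence and approximation. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 12:75--97, 1995.

\bibitem{T1} G.~Tarantello. Multiple condensate solutions for the Chern--Simons--Higgs theory. {\em J. Math. Phys.}, 37:3769--3796, 1996.

\bibitem{T2} G.~Tarantello. Uniqueness of selfdual periodic Chern--Simons vortices of topological-type. {\em Calc. Var. Partial Differential Equations}, 29:191--217, 2007.

\bibitem{Tb} G.~Tarantello. {\em Selfdual gauge field vortices: an analytical approach}. Birkh\"auser, Boston, 2008.

\bibitem{W} R.~Wang. The existence of Chern--Simons vortices. {\em Comm. Math. Phys.}, 137:587--597, 1991.

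\bibitem{Y} Y.~Yang. The relativistic non-Abelian Chern--Simons equations. {\em Comm. Math. Phys.}, 186:199--218, 1997.

\bibitem{Yb} Y.~Yang. {\em Solitons in field theory and nonlinear analysis}. Springer, New York, 2001.

\end{thebibliography}

\end{document}
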